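\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ltd}{\ell^2_{\downarrow}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\inprob}{\overset{\Prob}{\longrightarrow}}
\newcommand{\indist}{\overset{d}{\longrightarrow}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
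\DeclareMathOperator{\ord}{ord}

\title{Critical hierarchical configuration models\\ with arbitrary community sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hierarchical configuration model, $n$ communities are joined to each other by a configuration model. We determine the scaling limits of the critical component sizes for arbitrary community sizes, both when the inter-community degrees have a finite third moment and when they follow a power law with exponent in $(3,4)$. The limit is a multiple of that of the configuration model if and only if the largest community is negligible on the scale of the components and the rescaled degree-biased mean community size converges. In particular, the condition $s_{\max}=o(n^{2/3})$ conjectured by van der Hofstad, van Leeuwaarden and Stegehuis is the right one. For larger communities we identify all subsequential limits. These consist of subordinators evaluated at excursion lengths, together with single communities. We also show that the critical percolation window has an explicit form without an additional moment condition.
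\end{abstract}

\section{Introduction}
Networks are often organized in communities, groups of vertices with many edges among themselves and few to the outside. A connected component of such a network can be measured on two levels: by its number of communities, or by its number of vertices. Near the phase transition the largest components hold a vanishing fraction of the network, and a few large communities can make the two counts behave differently. In this paper we determine exactly when they behave alike, and what happens when they do not.

We work with the hierarchical configuration model (HCM) \cite{HCM}, in which communities are connected like the vertices of a configuration model (CM). Two universality classes are known for the critical CM. If the degrees have a finite third moment, the rescaled component sizes converge to the excursion lengths of a Brownian motion with parabolic drift \cite{Riordan,Joseph,DHLS1}, as in the Erd\H{o}s--R\'enyi graph \cite{Aldous}. If they follow a power law with exponent $\tau\in(3,4)$, a thinned L\'evy process takes the place of the Brownian motion \cite{DHLS2}, as in inhomogeneous random graphs \cite{BHL}.

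Van der Hofstad, van Leeuwaarden and Stegehuis \cite{meso} proved that in the first class the HCM has the same limit as the CM, up to a constant. They assume that the community shapes and two moments converge, and that the largest community has size $s_{\max}=o(n^{2/3}/\log n)$. They left three questions open. They conjectured that the logarithm can be removed. They asked for the exact assumptions on the community sizes in the second class. And they asked whether their explicit formula for the critical percolation window needs the extra moment condition under which they proved it.

For the second question, sufficient conditions are known. Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS2} obtain a multiple of the CM limit for vertex weights that satisfy regularity conditions. The closest result to ours is due to Clancy \cite{Clancy}. He allows the communities of highest degree to be as large as the components, assumes that the rescaled community sizes converge in $\ell^2$, and describes the limit by a thinned subordinator.

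We answer all three questions. Theorem~\ref{thm:iff} gives a necessary and sufficient condition, in both classes, for the HCM to have the scaling limit of the CM. It follows from Theorem~\ref{thm:general}, which describes every limit that can occur on the scale of the largest component, whatever the community sizes are. The proof uses the scaling limit of the CM only as an input, so that one argument covers both classes. Theorems~\ref{thm:perc} and~\ref{thm:window} concern percolation.

\paragraph*{Notation.}
The symbols $\indist$, $\inprob$, $O_\Prob$ and $o_\Prob$ have their usual meaning, and w.h.p.\ stands for ``with probability tending to one''. The space $\ltd$ consists of the non-increasing, non-negative, square-summable sequences, with the $\ell^2$-metric. For a countable family $(z_a)$ of non-negative numbers, $\ord(z_a)$ is the sequence whose $k$th term is $\sup_{|F|=k}\min_{a\in F}z_a$, where finite families are padded with zeros. This is the decreasing rearrangement whenever one exists. The map $\ord$ is $1$-Lipschitz for the supremum norm.

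\subsection{Detailed model description}
Community $i\in[n]$ is a finite connected graph with $s_i$ vertices, to which $d_i$ inter-community half-edges are attached. The total $\ell_n=\sum_i d_i$ is even, and the half-edges are paired by a uniform perfect matching. Contracting each community to a point gives a configuration multigraph $G$ on $[n]$. We identify a component $\C$ of the HCM with the corresponding subset of $[n]$, and write
\[
v(\C)=\sum_{i\in\C}s_i,\qquad e(\C)=\frac12\sum_{i\in \C}d_i
\]
for its number of vertices and of inter-community edges. Let $\C_{(j)}$ be the component with the $j$th largest value of $v$. Let $(D_n,S_n)$ be the degree and size of a uniformly chosen community, let $s_{\max}=\max_i s_i$, and let $\nu_n=\E[D_n(D_n-1)]/\E[D_n]$. Except in the results on percolation, the shapes of the communities play no role, and the $s_i$ may be any non-negative real numbers.

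We measure $e(\C)$ on a scale $m_n$ and $v(\C)$ on a scale $b_n>0$. Suppressing $n$, put
\begin{equation}\label{eq:scaled}
\xi(\C)=\frac{e(\C)}{m_n},\qquad w_i=\frac{d_im_n}{\ell_n},\qquad x_i=\frac{s_i}{b_n},\qquad
\rho_n=\sum_{i}w_ix_i=\frac{m_n}{b_n}\,\frac{\E[D_nS_n]}{\E[D_n]}.
\end{equation}
Our first condition involves the degrees only.

\begin{condition}[Inter-community connectivity]\label{cond:CM}
We have $m_n\to\infty$ and $m_n=o(\ell_n)$, and:
\begin{enumerate}
\item $\ord(\xi(\C))\indist\bg=(\gamma_j)_{j\ge1}$ in $\ltd$, where $\gamma_1>0$ almost surely;
\item $\liminf_n \#\{i:d_i=1\}/\ell_n>0$;
\item $\max_iw_i=O(1)$, and $\#\{i:w_i>\eta\}=O(1)$ for every $\eta>0$.
\end{enumerate}
\end{condition}

The two main cases are the following. In both, $D_n\indist D$ with $\Prob(D=1)>0$, the first two moments of $D_n$ converge to those of $D$, $\mu=\E[D]$ and $\lambda\in\mathbb R$.

\begin{description}
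\item[(F) Finite third moment.] Here $\E[D_n^3]\to\E[D^3]<\infty$ and $\nu_n=1+(\lambda+o(1))n^{-1/3}$. Put $m_n=n^{2/3}$, $\kappa=\E[D(D-1)(D-2)]/\mu$ and, for a standard Brownian motion $\mathcal B$,
\begin{equation}\label{eq:WF}
W(t)=\sqrt{\kappa}\,\mathcal B(t)+\lambda t-\frac{\kappa t^2}{2\mu}.
\end{equation}
\item[(H) Heavy tails.] Let $a_n=n^{1/(\tau-1)}L(n)$, with $\tau\in(3,4)$ and $L$ slowly varying. The ordered degrees satisfy $d_{(i)}/a_n\to\mu\theta_i$ with $(\theta_i)\in\ell^3\setminus\ell^2$, and $\lim_{K}\limsup_n a_n^{-3}\sum_{i>K}d_{(i)}^3=0$. Moreover, $\nu_n=1+(\lambda+o(1))a_n^2/n$. Put $m_n=n/a_n$ and, for independent exponential variables $E_i$ of rate $\theta_i$,
\begin{equation}\label{eq:WH}
W(t)=\lambda t+\mu\sum_{i\ge1}\theta_i\big(\ind{E_i\le t}-\theta_it\big).
\end{equation}
\end{description}

Let $\bg$ be the ordered lengths of the excursions of $W$ above its past minima; all of these are positive. Theorems 1 and 2 of \cite{DHLS1} in case (F), and of \cite{DHLS2} in case (H), state that $\ord(|\C|/m_n)\indist\bg$ in $\ltd$. They also state that this holds jointly with the surpluses $\mathsf{SP}(\C)=e(\C)-|\C|+1$, in a topology in which the sequence $(|\C|\,\mathsf{SP}(\C)/m_n)$ converges in $\ell^1$. The total surplus is therefore $o_\Prob(m_n)$. Since $n=o(m_n^2)$, we may count edges instead of communities, and Condition~\ref{cond:CM}(i) follows. Parts (ii) and (iii) are immediate, and in case (F) we even have $\max_iw_i\to0$.

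The second condition only names the limits of the quantities that matter.

\begin{condition}[Community regularity]\label{cond:reg}
The communities are labeled in such a way that:
\begin{enumerate}
\item $(w_i,x_i)\to(\theta_i,\beta_i)\in[0,\infty)^2$ for each fixed $i$, and
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\max_{i>K}w_i=0,\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\max_{i>K}x_i=\limsup_{i\to\infty}\beta_i=:\beta^*<\infty;
\]
\item the measures $\sum_iw_ix_i\delta_{x_i}$ converge weakly to a finite measure $\Gamma$ on $[0,\infty)$;
\item there are random disjoint sets $I_j\subset\N$, defined jointly with $\bg$ and empty when $\gamma_j=0$, such that for every $K$, vaguely on $(0,\infty)\times2^{[K]}$,
\[
\sum_{\C:\,\xi(\C)>0}\delta_{(\xi(\C),\,\C\cap[K])}\indist\sum_{j:\,\gamma_j>0}\delta_{(\gamma_j,\,I_j\cap[K])}.
\]
\end{enumerate}
\end{condition}

In case (H), the $\theta_i$ in (i) are those of \eqref{eq:WH}, up to their order and additional zeros.

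\begin{remark}[Condition~\ref{cond:reg} is no restriction]\label{rem:subseq}
Assume Condition~\ref{cond:CM}, and suppose that $\max_ix_i$ and $\rho_n$ are bounded. This is true for all community sizes, not all zero, if we take
\begin{equation}\label{eq:bn}
b_n=s_{\max}+m_n\frac{\E[D_nS_n]}{\E[D_n]}.
\end{equation}
Then every subsequence has a further subsequence along which Condition~\ref{cond:reg} holds. Indeed, give the next label alternately to the remaining community of largest degree and to that of largest size. Then $\max_{i\ge 2K}x_i=x_{2K}$, and $\max_{i>2K}w_i$ is at most the $(K+1)$st largest $w_i$. So (i) follows from a diagonal argument. The measures in (ii) have bounded mass and support. Part (iii) follows from Condition~\ref{cond:CM}(i) and the compactness of $\{0,1\}^{\N}$.
\end{remark}

\subsection{Results on critical component sizes}
Our first theorem characterizes the community sizes for which the HCM has the scaling limit of the CM.

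\begin{theorem}\label{thm:iff}
Assume \textup{(F)} or \textup{(H)}. Let the community sizes and $b_n>0$ be arbitrary, and let $c\in(0,\infty)$. Then
\begin{equation}\label{eq:iff}
b_n^{-1}\big(v(\C_{(j)})\big)_{j\ge1}\indist c\,\bg
\end{equation}
in the product topology if and only if
\begin{equation}\label{eq:crit}
s_{\max}=o(b_n)\qquad\text{and}\qquad \frac{m_n}{b_n}\,\frac{\E[D_nS_n]}{\E[D_n]}\to c.
\end{equation}
The convergence holds in $\ltd$ if and only if, in addition, $\sum_is_i^2=o(b_n^2)$.
\end{theorem}

\begin{remark}
In case (F) with $b_n=n^{2/3}$, condition \eqref{eq:crit} says that $s_{\max}=o(n^{2/3})$ and $\E[D_nS_n]\to c\,\E[D]$. This proves the conjecture of \cite{meso}. It also shows that neither the shapes nor $\E[S_n]$ have to converge, and that $D_nS_n$ need not be uniformly integrable. Under the moment assumptions of \cite{meso}, and with $b_n=(\sum_is_i)^{2/3}$, the constant is $\E[S]^{-2/3}\E[DS]/\E[D]$. The arXiv version of \cite{meso} prints $\E[S]$ in the last denominator; the restatement in \cite{Clancy} has $\E[D]$.
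\end{remark}

We now turn to general community sizes. Under Condition~\ref{cond:reg} we have $\Gamma\ge\sum_i\theta_i\beta_i\delta_{\beta_i}$, so we can define $c\ge0$ and a measure $\Lambda$ on $(0,\infty)$ by
\begin{equation}\label{eq:Gamma}
\Gamma(\mathrm dx)=\sum_i\theta_i\beta_i\delta_{\beta_i}(\mathrm dx)+c\,\delta_0(\mathrm dx)+x\Lambda(\mathrm dx).
\end{equation}
Let $\sigma_1,\sigma_2,\dots$ be independent subordinators with drift $c$ and L\'evy measure $\Lambda$, independent of $(\gamma_j,I_j)_{j\ge1}$. Their Laplace exponent is $\psi(u)=cu+\int(1-\me^{-ux})\Lambda(\mathrm dx)$. Put
\[
Y_j=\sigma_j(\gamma_j)+\sum_{i\in I_j}\beta_i .
\]

\begin{theorem}\label{thm:general}
Under Conditions~\ref{cond:CM} and~\ref{cond:reg},
\begin{equation}\label{eq:general}
b_n^{-1}\big(v(\C_{(j)})\big)_{j\ge1}\indist \ord\Big((Y_j)_{j\ge1},\ (\beta_i)_{i\notin\bigcup_jI_j}\Big)
\end{equation}
in the product topology, and the limit is almost surely finite. The convergence holds in $\ltd$ if and only if
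\begin{equation}\label{eq:l2}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sum_ix_i(x_i\wedge\delta)=0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:order}
Assume Condition~\ref{cond:CM}, let the community sizes be arbitrary but not all zero, and define $b_n$ by \eqref{eq:bn}. Then $v(\C_{(1)})/b_n$ and its reciprocal are tight.
\end{corollary}

In the two main cases the sets $I_j$ are explicit, and no subsequence is needed for them.

\begin{proposition}\label{prop:hubs}
Assume Condition~\ref{cond:reg}\textup{(i)}. In case \textup{(F)}, Condition~\ref{cond:reg}\textup{(iii)} holds with $I_j=\varnothing$ for all $j$. In case \textup{(H)} it holds with the following limit for each $K$. Let $\bg'$ be the ordered excursion lengths of $W(t)-\mu\sum_{i\le K}\theta_i\ind{E_i\le t}$. Given $\bg'$, form a bipartite graph by joining $i\in[K]$ to $j\in\N$ independently with probability $1-\me^{-\theta_i\gamma'_j}$. Each component of this graph that contains some $j$ contributes one point, consisting of the sum of its $\gamma_j'$ and the set of its $i$'s.
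\end{proposition}

\subsection{Results on critical percolation on the HCM}
Now keep every edge, inside or between communities, independently with probability $p$. The type $H$ of a community is its graph together with the positions of its half-edges. Let $P_n$ be the empirical distribution of the types.

\begin{condition}[Percolation]\label{cond:perc}
For every $H$ we have $P_n(H)\to P(H)$, where $P$ is a probability distribution. If $(D,S)$ denotes the degree and size under $P$, then $\E[D_n^3]\to\E[D^3]<\infty$, $\E[D_nS_n]\to\E[DS]<\infty$ and $\E[D(D-1)]>\E[D]$.
\end{condition}

Percolate a community $H$ on its own. For a half-edge $h$ of $H$, let $K_h$ be the cluster of the vertex carrying $h$, and let $k_h$ be the number of other half-edges attached to $K_h$. Define
\[
\big(\nu(p),\varphi(p),\chi(p)\big)=\frac1{\E[D]}\sum_HP(H)\sum_{h\in H}\E_p\big[\big(k_h,\ k_h(k_h-1),\ |K_h|\big)\big],
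\]
and define $\nu_n(p)$ like $\nu(p)$, with $P_n$ and $D_n$ in place of $P$ and $D$. The function $\nu$ is continuous and non-decreasing, and $\nu(1)>1$. Hence $\pi\nu(\pi)=1$ for a unique $\pi\in(0,1)$. Following \cite{meso}, for large $n$ let $\pi_n(\lambda)$ be the unique solution of
\begin{equation}\label{eq:window}
p\,\nu_n(p)=1+\lambda n^{-1/3}.
\end{equation}
Let $\tilde s_{\max}$ be the size of the largest cluster formed inside a single community.

\begin{theorem}\label{thm:perc}
Assume Condition~\ref{cond:perc}, and percolate with a parameter $p_n$ such that $p_n\nu_n(p_n)=1+(\lambda+o(1))n^{-1/3}$. Let $\bg$ be the ordered excursion lengths of \eqref{eq:WF} with $\mu=\E[D]$ and $\kappa=\pi^{3/2}\varphi(\pi)$. Then the ordered cluster sizes satisfy
\[
n^{-2/3}\big(v(\C_{(j)})\big)_{j\ge1}\indist\sqrt\pi\,\chi(\pi)\,\bg
\]
in the product topology if and only if $\tilde s_{\max}=o_\Prob(n^{2/3})$.
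\end{theorem}

\begin{theorem}\label{thm:window}
Under Condition~\ref{cond:perc}, $\nu$ is continuously differentiable on $(0,1)$, and
\[
\pi_n(\lambda)=\pi_n(0)\Big(1+\frac{c^*\lambda}{n^{1/3}}\Big)+o(n^{-1/3}),\qquad c^*=\frac1{1+\pi^2\nu'(\pi)}\in(0,1].
\]
\end{theorem}

This formula was proved in \cite{meso} under the further assumption that $\E[D_n^2S_n]\to\E[D^2S]<\infty$.

\subsection{Discussion}
\paragraph*{How large communities enter the limit.}
The limit \eqref{eq:general} has four sources. Communities of size $o(b_n)$ obey a law of large numbers and give the drift $c$. Hubs, the communities with $\theta_i>0$, bring their own size into the component that contains them. Other communities of size comparable to $b_n$ are each unlikely to lie in a component with order $m_n$ edges, but if there are many of them, they produce the jumps of $\sigma_j$. Finally, such a community may form a large component almost by itself.

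The setting of \cite{Clancy} is case (H) with $\Lambda=0$ and with $\beta_i=0$ whenever $\theta_i=0$. There the hubs are located by the jump times of $W$. Since $\Lambda$ is carried by $(0,\beta^*]$, and \eqref{eq:l2} forces $\beta^*=0$, the jumps of $\sigma_j$ cannot be seen under any assumption that gives convergence in $\ltd$.

\paragraph*{Two examples.}
Assume (F) and take $b_n=n^{2/3}$. Give $\lfloor an^{1/3}\rfloor$ communities of degree one the size $\lfloor n^{2/3}\rfloor$, and all others size one. Then $c=1$ and $\Lambda=(a/\mu)\delta_1$. The limit is $\ord((\gamma_j+N_j)_{j\ge1},1,1,\dots)$, where, given $\bg$, the $N_j$ are independent Poisson variables with means $a\gamma_j/\mu$.

Alternatively, let the sizes be i.i.d.\ with $\Prob(S>x)\sim x^{-3/2}$. Conditioning on the sizes gives $c=\E[S]$ and $\Lambda=0$. The limit is the superposition of $\E[S]\bg$ and an independent Poisson process with intensity $\frac32x^{-5/2}\,\mathrm dx$.

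\paragraph*{Method.}
The logarithm in \cite{meso} comes from a union bound over all components. We use instead a bound on the probability that two given communities share a component with few edges. To prove it, we split these communities into vertices of degree one and use that such vertices are exchangeable. The same device gives the subordinators. Splitting vertices in this way is Janson's explosion construction \cite{Janson1}, and our sum over chains is a version of his path counting \cite{Janson2}. The size-biased exploration goes back to Aldous \cite{Aldous}, and laws of large numbers along it appear in \cite{BSW,DHLS1}. Theorem~\ref{thm:window} rests on the decision-tree argument of O'Donnell and Servedio \cite{OS}.

\paragraph*{Outline.}
Section~\ref{sec:crit} proves the results on component sizes, starting with Theorem~\ref{thm:general}. Section~\ref{sec:perc} treats percolation.

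\section{Proof of the scaling of the critical HCM}\label{sec:crit}
Throughout this section Condition~\ref{cond:CM} holds, and we write $m=m_n$ and $\ell=\ell_n$. For weights $(y_i)$ and $F\subset[n]$, let $y(F)=\sum_{i\in F}y_i$. Given $\eps>0$, we call a component \emph{large} if $\xi(\C)>\eps$, and \emph{small} otherwise. These words always refer to the number of inter-community edges. Define
\[
\Phi(G)=\sum_\C\xi(\C)^2,\qquad \Phi_\eps(G)=\sum_\C\xi(\C)\big(\xi(\C)\wedge\eps\big).
\]
The map $z\mapsto\sum_jz_j(z_j\wedge\eps)$ is continuous on $\ltd$ and decreases to zero as $\eps\downarrow0$. So Condition~\ref{cond:CM}(i) gives
\begin{equation}\label{eq:tight}
\Phi(G)=O_\Prob(1),\qquad \lim_{\eps\downarrow0}\limsup_{n\to\infty}\Prob(\Phi_\eps(G)>\alpha)=0\quad\text{for all }\alpha>0.
\end{equation}
Since $\Phi_\eps(G)\ge\ell/(2m^2)$ as soon as $m\ge1/\eps$, it follows that $\ell=o(m^2)$.

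\subsection{Exploration process}
We construct $G$ one edge at a time.

\begin{algorithm}\label{alg:explore}
Initially no vertex is discovered. Step $t=1,\dots,\ell/2$ has two parts.
\begin{enumerate}
\item If no discovered vertex has an unpaired half-edge, choose an unpaired half-edge uniformly. Its vertex becomes discovered, and is called a root.
\item Take an unpaired half-edge of a discovered vertex, and pair it with a uniformly chosen other unpaired half-edge. The vertex of the latter becomes discovered.
\end{enumerate}
\end{algorithm}

Each component $\C$ with $e(\C)>0$ is explored during $e(\C)$ consecutive steps.

\begin{lemma}\label{lem:lln}
Let $G$ be any sequence of configuration models with $m=o(\ell)$ and $\Phi(G)=O_\Prob(1)$, and fix $\eps>0$. For deterministic weights $y_i\ge0$, which may depend on $n$, put $\rho(y)=\sum_iw_iy_i$.
\begin{enumerate}
\item For every $\eta>0$ there is a $T<\infty$ such that for all large $n$, all $y$ and all $\delta>0$,
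\[
\Prob\Big(\sum_{\C\text{ large}}y(\C)>\delta\Big)\le\eta+\frac{3T\rho(y)}{\delta}.
\]
\item If $\rho(y)=O(1)$, $\max_iy_i\to0$ and $\sum_iw_i^2y_i\to0$, then
\[
\max_{\C\text{ large}}|y(\C)-\rho(y)\xi(\C)|\inprob0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E_T$ be the event that all large components are completely explored in the first $Tm$ steps. Given $G$, the components are explored in the order of independent exponential clocks with rates $\xi(\C)$. The components whose clock rings by time $u$ have in expectation at most $um\Phi(G)$ edges in total. The expected number of large components whose clock rings later is at most $\me^{-\eps u}\Phi(G)/\eps^2$. Therefore
\[
\Prob(\mathcal E_T^c\mid G)\le\Phi(G)\big(u/T+\me^{-\eps u}/\eps^2\big).
\]
Taking $u=\sqrt T$ shows that $\lim_{T\to\infty}\limsup_n\Prob(\mathcal E_T^c)=0$.

Each of the first $Tm$ steps makes at most two uniform choices, each among at least $\ell-2Tm$ half-edges. So for large $n$,
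\begin{equation}\label{eq:disc}
\Prob(i\text{ is discovered in the first $Tm$ steps})\le\frac{2Tm\,d_i}{\ell-2Tm}\le3Tw_i .
\end{equation}
Part (i) follows from Markov's inequality.

For (ii), let $\Delta_t$ be the weight of the vertex that is newly discovered in part (ii) of step $t$, and let $\Delta_t=0$ if there is none. Let $\bar\Delta_t$ be its conditional expectation just before that pairing. Let $U_t$ be the sum of $w_iy_i$ over the vertices discovered before that pairing. Then
\[
\bar\Delta_t=\frac{\ell}{\ell-2t+1}\cdot\frac{\rho(y)-U_t}{m}.
\]
By \eqref{eq:disc}, $\E[\max_{t\le Tm}U_t]\le3T\sum_iw_i^2y_i\to0$. Hence, for large $n$,
\[
\sum_{t\le Tm}\Big|\bar\Delta_t-\frac{\rho(y)}m\Big|\le T\max_{t\le Tm}U_t+3T^2\rho(y)\frac m\ell\inprob0.
\]
The martingale $\sum_{t'\le t}(\Delta_{t'}-\bar\Delta_{t'})$ has variance at most $2T\rho(y)\max_iy_i\to0$ at time $Tm$. By Doob's inequality it tends to zero in probability, uniformly in $t\le Tm$. Now $y(\C)$ is the weight of the root plus the sum of $\Delta_t$ over the $e(\C)$ steps that explore $\C$. This proves (ii) on $\mathcal E_T$, and we let $T\to\infty$.
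\end{proof}

\subsection{Exploded communities and small components}\label{sec:explode}
Fix $c_0>0$ such that at least $2c_0\ell$ communities have degree one for large $n$, and put $C_0=2/c_0$. For a deterministic set $A\subset[n]$, let $G^A$ be obtained from $G$ by replacing each $i\in A$ by $d_i$ vertices of degree one, one for each of its half-edges. This is again a configuration model. Let $\mathcal L$ be a deterministic set of at least $c_0\ell$ vertices of degree one in $G^A$ that includes all the new vertices.

The law of $G^A$ is invariant under permutations of $\mathcal L$. So we may generate $G$ as follows. Take a copy $\hat G$ of $G^A$, relabel $\mathcal L$ by an independent uniform permutation, and glue the vertices of $A$ back together. We call the components of $\hat G$ \emph{pieces}, and write $\hat\Prob$ and $\hat\E$ for conditioning on $\hat G$. Under $\hat\Prob$, the half-edges of $A$ land on distinct, uniformly chosen elements of $\mathcal L$. A given half-edge lands in the piece $B$ with probability $p_B=|B\cap\mathcal L|/|\mathcal L|$. Since $|B\cap\mathcal L|\le2e(B)$,
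\begin{equation}\label{eq:pB}
d_i\,p_B\le C_0\,w_i\,\xi(B).
\end{equation}

The edges of each component of $G$ are partitioned into pieces, and $z\mapsto z(z\wedge\eps)$ is superadditive. Hence
\begin{equation}\label{eq:mono}
\Phi(\hat G)\le\Phi(G),\qquad\Phi_\eps(\hat G)\le\Phi_\eps(G).
\end{equation}
In particular, Lemma~\ref{lem:lln} applies to $\hat G$ for any sequence of sets $A$. Taking the weight $1/m$ on $\mathcal L$ and zero elsewhere, for which $\rho(y)=|\mathcal L|/\ell\ge c_0$, we obtain
\begin{equation}\label{eq:pBlarge}
\max_{B\text{ large}}\Big|\frac\ell mp_B-\xi(B)\Big|\inprob0.
\end{equation}
Finally, suppose that $(\sum_{i\in A}d_i)^2=o(\ell)$. Independent uniform elements of $\mathcal L$ are then distinct w.h.p. So, at the cost of an event of probability $o(1)$, we may assume that the half-edges of $A$ land \emph{independently}.

The next lemma shows that a small component is hardly larger than its largest community.

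\begin{lemma}\label{lem:small}
Suppose that $\rho_n=O(1)$, and let $R_\eps=\sum_{\C\text{ small}}\sum_{i,j\in\C,\,i\ne j}x_ix_j$. Then
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\Prob(R_\eps>\delta)=0\qquad\text{for all }\delta>0.
\]
Moreover, every small component satisfies $x(\C)-\max_{i\in\C}x_i\le R_\eps^{1/2}$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and $\alpha>0$, and take $A=\{i,j\}$. Suppose that $i$ and $j$ lie in the same small component and that $\Phi_\eps(G)\le\alpha$. A shortest path from $i$ to $j$ shows that a half-edge of $i$ and a half-edge of $j$ land in the same piece. This piece is small, and $\Phi_\eps(\hat G)\le\alpha$ by \eqref{eq:mono}. Two given half-edges both land in $B$ with conditional probability at most $p_B^2$. So by \eqref{eq:pB} our event has probability at most
\[
\E\Big[\ind{\Phi_\eps(\hat G)\le\alpha}\sum_{B\text{ small}}d_id_jp_B^2\Big]\le C_0^2\,\alpha\,w_iw_j .
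\]
Multiplying by $x_ix_j$, summing, and using Markov's inequality gives
\[
\Prob(R_\eps>\delta)\le\Prob(\Phi_\eps(G)>\alpha)+C_0^2\alpha\rho_n^2/\delta .
\]
Let $n\to\infty$, then $\eps\downarrow0$, and then $\alpha\downarrow0$. The first claim follows from \eqref{eq:tight}. The second follows from
\begin{equation}\label{eq:square}
\sum_{i,j\in\C,\,i\ne j}x_ix_j=x(\C)^2-\sum_{i\in\C}x_i^2\ge\Big(x(\C)-\max_{i\in\C}x_i\Big)^2.\qedhere
\end{equation}
\end{proof}

\subsection{Sizes of large components}
From now on we only use values of $\eps$ for which $\Prob(\gamma_j=\eps\text{ for some }j)=0$. This excludes countably many.

\begin{lemma}\label{lem:large}
Assume Condition~\ref{cond:reg}. Then all $Y_j$ are almost surely finite, and for every $K$,
\begin{equation}\label{eq:large}
\sum_{\C\text{ large}}\delta_{(\xi(\C),\,\C\cap[K],\,x(\C))}\indist\sum_{j:\,\gamma_j>\eps}\delta_{(\gamma_j,\,I_j\cap[K],\,Y_j)}
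\end{equation}
as finite point processes.
\end{lemma}

\begin{proof}
\emph{Step 1: three groups of communities.}
Let $K_n\to\infty$ so slowly that $K_n\le c_0\ell$ and
\begin{equation}\label{eq:Kn}
\sum_{i\le K_n}\big(|w_ix_i-\theta_i\beta_i|+|x_i-\beta_i|\big)\to0.
\end{equation}
Then $w^*_n:=\max_{i>K_n}w_i\to0$, and by \eqref{eq:Gamma},
\begin{equation}\label{eq:Gn}
\Gamma_n:=\sum_{i>K_n}w_ix_i\delta_{x_i}\to c\,\delta_0+x\Lambda(\mathrm dx)\qquad\text{weakly}.
\end{equation}
Put $\eta_n=(w_n^*+\ell/m^2)^{1/4}$, which tends to zero. Split the communities outside $[K_n]$ into
\[
A=\{i>K_n:x_i>\eta_n\},\qquad A'=\{i>K_n:x_i\le\eta_n\}.
\]
Since $w(A)\le\rho_n/\eta_n$ and $\rho_n=O(1)$,
\[
\zeta_n:=\sum_{i\in A}w_i^2\le\rho_n\eta_n^3\to0,\qquad
\frac1\ell\Big(\sum_{i\in A}d_i\Big)^2=\frac{\ell}{m^2}\,w(A)^2\le\rho_n^2\eta_n^2\to0 .
\]
Lemma~\ref{lem:lln}(ii) applies to the weights $x_i\ind{i\in A'}$. With $c_n=\Gamma_n([0,\eta_n])$ it gives, for all large components,
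\begin{equation}\label{eq:light}
x(\C\cap A')=c_n\xi(\C)+o_\Prob(1).
\end{equation}
We now explode $A$, taking for $\mathcal L$ all vertices of degree one outside $[K_n]$. We let the half-edges of $A$ land independently.

\emph{Step 2: gluing hardly merges pieces.}
Write $B\sim B'$ if the pieces $B\neq B'$ lie in the same component of $G$. In that case there is a chain $B=B_0,i_1,B_1,\dots,i_r,B_r=B'$ of distinct pieces and distinct elements of $A$, in which $i_u$ has half-edges in both $B_{u-1}$ and $B_u$. By \eqref{eq:pB}, a given chain occurs with conditional probability at most $\prod_{u=1}^rC_0^2w_{i_u}^2\xi(B_{u-1})\xi(B_u)$. Let $q=C_0^2\zeta_n\Phi(\hat G)$, so that $q\inprob0$. On the event $q\le1/2$, summing over all chains gives
\begin{equation}\label{eq:chain}
\hat\Prob(B\sim B')\le C_0^2\zeta_n\xi(B)\xi(B')\sum_{r\ge1}q^{r-1}\le2C_0^2\zeta_n\xi(B)\xi(B').
\end{equation}
We draw three conclusions. The number of large pieces and their values of $\xi$ are tight, so conditional bounds for a single large piece suffice.

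First, $\hat\E[\sum_{B\sim B'}\xi(B)\xi(B')]\le2q\,\Phi(\hat G)\inprob0$. By the inequality in \eqref{eq:square}, applied to the pieces of a component,
\[
\max_\C\Big(\xi(\C)-\max_{B\subset\C}\xi(B)\Big)\inprob0.
\]
Let $\C_B$ be the component that contains $B$. By the choice of $\eps$, the map $B\mapsto\C_B$ is w.h.p.\ a bijection from the large pieces to the large components, and $\xi(\C_B)=\xi(B)+o_\Prob(1)$.

Second, fix $K'\ge K$. The piece containing a given $i\le K'$ is determined by $\hat G$. So \eqref{eq:chain} shows that w.h.p.\ $\C_B\cap[K']=B\cap[K']$ for all large $B$.

Third, let $V_B=\sum_{i\in A}x_i\,\#\{\text{half-edges of $i$ in }B\}$. We claim that for large $B$,
\begin{equation}\label{eq:VB}
x(\C_B\cap A)=V_B+o_\Prob(1).
\end{equation}
The contribution to $V_B$ from counting a community more than once has conditional mean at most $\sum_{i\in A}x_id_i^2p_B^2\le C_0^2w_n^*\rho_n\xi(B)^2$. If $i\in\C_B\cap A$ has no half-edge in $B$, then it has one in a piece $B'$ that is joined to $B$ by a chain avoiding $i$. By independence and the sum in \eqref{eq:chain}, the total weight of these $i$ has conditional mean at most
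\[
\sum_{i\in A}x_i\sum_{B'}C_0w_i\xi(B')\cdot2C_0^2\zeta_n\xi(B)\xi(B')\le2C_0\rho_n\,q\,\xi(B).
\]
Both bounds tend to zero in probability, which proves \eqref{eq:VB}.

\emph{Step 3: the subordinators.}
Let $B_1,\dots,B_k$ be the large pieces, and let $u_1,u_2,\ldots\ge0$ be fixed. By independence,
\[
\hat\E\Big[\me^{-\sum_ju_jV_{B_j}}\Big]=\prod_{i\in A}\Big(1-\sum_jp_{B_j}(1-\me^{-u_jx_i})\Big)^{d_i}.
\]
We have $\sum_{i\in A}w_i(1-\me^{-ux_i})\le u\rho_n$. So by \eqref{eq:pBlarge} and $m=o(\ell)$, the right-hand side equals
\[
\exp\Big(-\sum_j\xi(B_j)\sum_{i\in A}w_i(1-\me^{-u_jx_i})\Big)+o_\Prob(1).
\]
Furthermore, by \eqref{eq:Gn},
\[
uc_n+\sum_{i\in A}w_i(1-\me^{-ux_i})=\int\frac{1-\me^{-ux}}{x}\,\Gamma_n(\mathrm dx)+O(\eta_n)\to\psi(u),
\]
where the integrand equals $u$ at $x=0$. Thus the conditional Laplace transform of the vector $(V_{B_j}+c_n\xi(B_j))_{j\le k}$ is $\prod_j\me^{-\xi(B_j)\psi(u_j)}+o_\Prob(1)$.

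The points $(\xi(B_j),B_j\cap[K'])$ are determined by $\hat G$. By Step 2 they converge as in Condition~\ref{cond:reg}(iii). Together with \eqref{eq:light} and \eqref{eq:VB}, this proves \eqref{eq:large} with $x(\C)$ and $Y_j$ replaced by
\[
x(\C\cap[K'])+x(\C\setminus[K_n])\qquad\text{and}\qquad\sum_{i\in I_j\cap[K']}\beta_i+\sigma_j(\gamma_j).
\]

\emph{Step 4: removing the truncation.}
By \eqref{eq:Kn}, $\sum_{K'<i\le K_n}w_ix_i\to\sum_{i>K'}\theta_i\beta_i$, which tends to zero as $K'\to\infty$. By Lemma~\ref{lem:lln}(i), the weight that we omitted from the large components therefore tends to zero in probability as $n\to\infty$ and then $K'\to\infty$. The same lemma shows that $\sum_{\C\text{ large}}x(\C)$ is tight, so that $\sum_{i\in I_j}\beta_i<\infty$ almost surely. Letting $K'\to\infty$ and using \cite[Theorem 3.2]{Billingsley} completes the proof.
\end{proof}

\subsection{Convergence in the product and $\ltd$ topologies: Proof of Theorem~\ref{thm:general}}
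Let $Z^n=\ord(x(\C))$, and let $Z$ be the right-hand side of \eqref{eq:general}. For $K\in\N\cup\{\infty\}$ define
\begin{align*}
Z^{n,\eps,K}&=\ord\big((x(\C))_{\C\text{ large}},\ (x_i)_{i\le K,\ i\text{ in no large component}}\big),\\
Z^{\eps,K}&=\ord\big((Y_j)_{j:\,\gamma_j>\eps},\ (\beta_i)_{i\le K,\ i\text{ in no }I_j\text{ with }\gamma_j>\eps}\big).
\end{align*}
We first observe that almost surely
\begin{equation}\label{eq:floor}
Z_k\ge\beta^*\quad\text{and}\quad Z_k^{\eps,\infty}\ge\beta^*\qquad\text{for all }k.
\end{equation}
Indeed, if $0<a<\beta^*$, then $\beta_i>a$ for infinitely many $i$. Each $I_j$ contains only finitely many of these, because $Y_j<\infty$. So both families have infinitely many members that exceed $a$.

For finite $K$, Lemma~\ref{lem:large} gives $Z^{n,\eps,K}\indist Z^{\eps,K}$. Moreover,
\[
Z_k^{n,\eps,K}\le Z_k^{n,\eps,\infty}\le Z_k^{n,\eps,K}\vee\max_{i>K}x_i,
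\]
and $Z_k^{\eps,K}\uparrow Z_k^{\eps,\infty}$ as $K\to\infty$. By \eqref{eq:floor} and Condition~\ref{cond:reg}(i), it follows that $Z^{n,\eps,\infty}\indist Z^{\eps,\infty}$ in the product topology.

Now let $\eps\downarrow0$. Any finitely many positive members of the family defining $Z$ eventually belong to the family defining $Z^{\eps,\infty}$. The only members of the latter that are missing from the former are the $\beta_i$ with $i\in I_j$ and $0<\gamma_j\le\eps$. No fixed $i$ is of this kind for all small $\eps$. Therefore, almost surely,
\[
Z_k\le\liminf_{\eps\downarrow0}Z_k^{\eps,\infty}\le\limsup_{\eps\downarrow0}Z_k^{\eps,\infty}\le Z_k\vee\beta^*=Z_k .
\]

Finally, compare $Z^n$ with $Z^{n,\eps,\infty}$. In a small component, match $x(\C)$ with its largest $x_i$, and match the other $x_i$ with zeros. By Lemma~\ref{lem:small} this gives $\|Z^n-Z^{n,\eps,\infty}\|_\infty\le R_\eps^{1/2}$. So by that lemma and \cite[Theorem 3.2]{Billingsley}, $Z^n\indist Z$ in $[0,\infty]^\N$. The same bound shows that $Z_1^n$ is tight, so $Z$ is finite. This proves \eqref{eq:general}.

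Suppose that \eqref{eq:l2} holds. Then $\#\{i:x_i>\delta\}=O(1)$ for every $\delta>0$. Discard the large components and those that contain some $i$ with $x_i>\delta$. Their number is tight, and the remaining components satisfy
\[
\sum_\C x(\C)^2\le R_\eps+\sum_ix_i(x_i\wedge\delta).
\]
By Lemma~\ref{lem:small} and \eqref{eq:l2}, $\sum_{j>k}(Z_j^n)^2$ tends to zero in probability as $n\to\infty$ and then $k\to\infty$. This gives convergence in $\ltd$.

Conversely, suppose that $Z^n\indist Z$ in $\ltd$. By superadditivity,
\[
\sum_ix_i(x_i\wedge\delta)\le\sum_jZ^n_j(Z_j^n\wedge\delta)\indist\sum_jZ_j(Z_j\wedge\delta).
\]
The left-hand side is deterministic, and the right-hand side decreases to zero as $\delta\downarrow0$. This gives \eqref{eq:l2}.\qed

\subsection{The criterion for universality: Proof of Theorem~\ref{thm:iff}}
For necessity we need to know that the limit of the largest component can be arbitrarily small.

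\begin{lemma}\label{lem:ball}
In cases \textup{(F)} and \textup{(H)}, $\Prob(\gamma_1\le\delta)>0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Call $t$ a \emph{record} of $f$ if $f(t)\le f(u)$ for all $u\le t$. A common record of $f$ and $g$ is a record of $f+g$. Call $f$ \emph{$\delta$-good} if every open interval of length $\delta$ in $[0,\infty)$ contains a record. Such an $f$ has no excursion longer than $\delta$. We use that for every $\lambda$, almost surely, $W$ has no infinite excursion and only finitely many excursions of length at least $\delta$ \cite{Aldous,AldousLimic}.

Let $f_0$ be $W$ plus a linear function. Suppose that $f_K$, $K\ge1$, are c\`adl\`ag processes such that
\begin{enumerate}[label=(\alph*)]
\item $f_K-f_0$ is non-increasing;
\item for some $r_K\to\infty$ and every $T$, $\sup_{t\le T}|f_K(t)+r_Kt|$ is tight as $K\to\infty$.
\end{enumerate}
Then $\Prob(f_K\text{ is $\delta$-good})\to1$. Indeed, by (a) every record of $f_0$ is a record of $f_K$. This takes care of the intervals that start after a large time $T$, with probability close to one. By (b), with probability tending to one, $f_K(t+\delta/2)<\inf_{u\le t}f_K(u)$ for all $t\le T$. The first passage below an intermediate level is then a record in $(t,t+\delta/2]$.

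In case (F), take $f_0=W$, $f_K(t)=W(t)-K(t\wedge K)$ and $r_K=K$. The laws of $f_K$ and $W$ are equivalent by the Cameron--Martin theorem. So $W$ is $\delta$-good with positive probability.

In case (H), let $M=\mu\max_i\theta_i/\delta$ and take
\[
f_0(t)=W(t)+Mt,\qquad f_K(t)=f_0(t)-\mu\sum_{i\le K}\theta_i\ind{E_i\le t},\qquad r_K=\mu\sum_{i\le K}\theta_i^2.
\]
To check (b), write $\sum_{i>K}\theta_i(\ind{E_i\le t}-\theta_it)$ as a martingale with variance at most $t\sum_i\theta_i^3$, minus the increasing process $\sum_{i>K}\theta_i^2(t-E_i)^+$, whose mean is at most $t^2\sum_i\theta_i^3$. Fix $K$ such that $f_K$ is $\delta$-good with positive probability. Independently of $f_K$, with positive probability the points $E_1,\dots,E_K$ are more than $3\delta$ apart. In that case every $t\notin\bigcup_{i\le K}[E_i,E_i+\delta]$ is a record of $W-f_K$. Every open interval of length $3\delta$ contains an open interval of length $\delta$ that avoids this union. So $W$ is $3\delta$-good with positive probability, and $\delta$ was arbitrary.
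\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume \eqref{eq:crit}, allowing also $c=0$. By Remark~\ref{rem:subseq}, every subsequence has a further subsequence along which Condition~\ref{cond:reg} holds. Necessarily all $\beta_i=0$ and $\Gamma=c\,\delta_0$, so Theorem~\ref{thm:general} gives the limit $c\bg$. This proves \eqref{eq:iff}. Since $\max_ix_i\to0$, condition \eqref{eq:l2} reduces to $\sum_ix_i^2\to0$, which gives the statement on $\ltd$.

Conversely, assume \eqref{eq:iff}. If $s_{\max}\ge\delta b_n$ along a subsequence, then $v(\C_{(1)})\ge\delta b_n$ along it, so that $c\gamma_1\ge\delta$ almost surely. This contradicts Lemma~\ref{lem:ball}. Hence $s_{\max}=o(b_n)$.

Now let $\rho_n\to c'\in[0,\infty]$ along a subsequence. If $c'<\infty$, the first part shows that $c'\gamma_1$ and $c\gamma_1$ have the same law, so $c'=c$. If $c'=\infty$, the first part with $b_n\rho_n$ in place of $b_n$ shows that $v(\C_{(1)})/b_n\inprob\infty$ along the subsequence, which is impossible.
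\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
With the choice \eqref{eq:bn} we have $\max_ix_i+\rho_n=1$. Pass to a subsequence along which Condition~\ref{cond:reg} holds and $\max_ix_i$ converges. By Theorem~\ref{thm:general}, $v(\C_{(1)})/b_n$ has a finite limit. If $\lim\max_ix_i>0$, the limit is at least this number. Otherwise $\Gamma=\delta_0$, and the limit is $\gamma_1>0$.
\end{proof}

\subsection{The location of the hubs: Proof of Proposition~\ref{prop:hubs}}
In case (F), $\sum_{i\le K}w_i\to0$. By Lemma~\ref{lem:lln}(i), w.h.p.\ no large component meets $[K]$.

In case (H), explode $A=[K]$. This creates $O(a_n)=o(\sqrt n)$ new vertices, so we may let the half-edges land independently. It lowers $\nu_n$ by $(\mu\sum_{i\le K}\theta_i^2+o(1))a_n^2/n$. Thus the degrees of $\hat G$ satisfy (H) with parameters $(\theta_i)_{i>K}$ and $\lambda-\mu\sum_{i\le K}\theta_i^2$, and $\ord(\xi(B))\indist\bg'$ in $\ltd$.

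By \eqref{eq:pBlarge}, the numbers of half-edges that the communities $i\le K$ send to the large pieces converge jointly with this vector. Given $\bg'$, their limits are independent Poisson variables with means $\theta_i\gamma'_j$. So the incidences between $[K]$ and the large pieces converge to those of the stated bipartite graph.

By \eqref{eq:pB}, the sum of $\xi(B)$ over the small pieces that are hit by $A$ has conditional mean at most $C_0w(A)\Phi_\eps(\hat G)$. The conditional probability that some small piece is hit twice is at most $C_0^2w(A)^2\Phi_\eps(\hat G)$. The analogous bounds hold for the limiting bipartite graph. Hence, as $\eps\downarrow0$, the small pieces affect neither the connections nor the sizes, and the claimed convergence follows. By Remark~\ref{rem:subseq}, the limits for different $K$ come from one family $(\gamma_j,I_j)_{j\ge1}$.\qed

\section{Percolation on the HCM}\label{sec:perc}
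Write $d_H$ and $s_H$ for the degree and size of type $H$. Condition~\ref{cond:perc} and Scheff\'e's lemma give
\begin{equation}\label{eq:scheffe}
\sum_H|P_n(H)-P(H)|\,(1+d_H^3+d_Hs_H)\to0 .
\end{equation}
In particular $\nu_n(p)\to\nu(p)$ uniformly on $[0,1]$. So $\pi_n(\lambda)\to\pi$, and the parameter $p_n$ in Theorem~\ref{thm:perc} also tends to $\pi$.

\subsection{The sizes of critical percolation clusters}
We use the construction of \cite{Janson1}, as adapted to the HCM in \cite{meso}. Since Theorem~\ref{thm:iff} allows size zero, nothing has to be deleted at the end.

\begin{algorithm}\label{alg:perc}
\leavevmode
\begin{enumerate}[label=(S\arabic*)]
\item Percolate inside the communities, and regard each resulting cluster as a community.
\item Keep each half-edge in place with probability $\sqrt{p_n}$, independently. Move every other half-edge to a new community of degree one and size zero.
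\item Pair the half-edges uniformly.
\end{enumerate}
\end{algorithm}

An inter-community edge has both ends in place with probability $p_n$, independently of the others. So the non-zero component sizes are distributed as the sizes of the percolation clusters.

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
After (S2), set aside the communities without half-edges. They are clusters of size at most $\tilde s_{\max}$. Let $(\tilde d_a,\tilde s_a)_{a\le\tilde n}$ be the degrees and sizes of the others, so that $\sum_a\tilde d_a=\ell_n$.

Consider a sum $\sum_af(\tilde d_a,\tilde s_a)$ with $0\le f(d,s)\le d^3+ds$. It is a sum of independent contributions of the original communities, and that of community $i$ is at most $d_i^3+d_is_i$. By \eqref{eq:scheffe}, truncation and Chebyshev's inequality, the sum divided by $n$ converges in probability to the mean contribution of a type drawn from $P$ and percolated with parameter $\pi$. Hence, in probability, $\tilde n/n\to z$ for a constant $z>0$, and the empirical law of the $\tilde d_a$ converges together with its first three moments. Its limit gives positive mass to $1$, because $\pi<1$. Moreover,
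\[
\frac1{\ell_n}\sum_a\tilde d_a(\tilde d_a-1)(\tilde d_a-2)\inprob\pi^{3/2}\varphi(\pi),\qquad
\frac1{\ell_n}\sum_a\tilde d_a\tilde s_a\inprob\sqrt\pi\,\chi(\pi).
\]
The sum $\sum_a\tilde d_a(\tilde d_a-1)$ has mean $\ell_np_n\nu_n(p_n)$. Its variance is at most $\sum_id_i^4=o(n^{4/3})$, because $\max_id_i=o(n^{1/3})$. Therefore
\[
\frac1{\ell_n}\sum_a\tilde d_a(\tilde d_a-1)=1+\lambda n^{-1/3}+o_\Prob(n^{-1/3}).
\]

Passing to subsequences, we may assume that these limits hold almost surely. Conditionally on (S1) and (S2), the degrees then satisfy (F) with $\tilde n$ vertices and parameters $\mu/z$, $\kappa$ and $\lambda z^{1/3}$. The corresponding process \eqref{eq:WF} has the law of $z^{-1/3}W(z^{2/3}t)$, and its excursion lengths have the law of $z^{-2/3}\bg$. Put $c=\sqrt\pi\chi(\pi)$. If $\tilde s_{\max}=o_\Prob(n^{2/3})$, then Theorem~\ref{thm:iff} with scale $n^{2/3}$ and constant $z^{2/3}c$ gives the limit $c\bg$.

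For the converse, replace $\tilde s_a$ by $\tilde s_a\wedge\sqrt n$. By \eqref{eq:scheffe} this does not change $c$, and Theorem~\ref{thm:iff} applies conditionally to the truncated sizes. The largest cluster is at least as large as the largest truncated component, and also at least $\tilde s_{\max}$. So for every continuity point $\delta>0$ of the law of $c\gamma_1$,
\[
\Prob\big(v(\C_{(1)})\le\delta n^{2/3}\big)\le\Prob\big(\tilde s_{\max}\le\delta n^{2/3}\big)\,\Prob(c\gamma_1\le\delta)+o(1).
\]
If the stated convergence holds, the left-hand side tends to $\Prob(c\gamma_1\le\delta)$, which is positive by Lemma~\ref{lem:ball}. Hence $\Prob(\tilde s_{\max}\le\delta n^{2/3})\to1$.
\end{proof}

\subsection{The critical window}
In \cite{meso}, the derivative of a connection probability is bounded by a multiple of the community size. The square root of the size suffices. The proof is that of the inequality in \cite{OS}, applied to an exploration that finds few open edges.

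\begin{lemma}\label{lem:deriv}
Let $u$ and $u'$ be vertices of a graph with $s$ vertices. Then, for $p\in(0,1)$,
\[
0\le\frac{\mathrm d}{\mathrm dp}\Prob_p(u\leftrightarrow u')\le\frac{\sqrt s}{p\sqrt{1-p}} .
\]
\end{lemma}

\begin{proof}
The lower bound holds because the event is increasing. Let $\omega_e$ be the indicator that edge $e$ is open. Explore the cluster of $u$, querying only edges that lead from the part found so far to a vertex outside it. Let $Q$ be the set of queried edges. At most $s-1$ of them are open, so $p\,\E_p|Q|\le s$. The sum $M=\sum_{e\in Q}(\omega_e-p)$ is the final value of a martingale, and $\E_p[M^2]=p(1-p)\E_p|Q|\le(1-p)s$.

The exploration determines whether $u\leftrightarrow u'$, and given the exploration each unqueried edge is still open with probability $p$. Therefore
\[
p(1-p)\frac{\mathrm d}{\mathrm dp}\Prob_p(u\leftrightarrow u')=\E_p\Big[\ind{u\leftrightarrow u'}\sum_e(\omega_e-p)\Big]=\E_p\big[\ind{u\leftrightarrow u'}M\big]\le\sqrt{(1-p)s}.\qedhere
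\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
For a type $H$, the polynomial $\sum_{h\in H}\E_p[k_h]$ is a sum of at most $d_H^2$ connection probabilities. By Lemma~\ref{lem:deriv}, its derivative lies between zero and
\[
\frac{d_H^2\sqrt{s_H}}{p\sqrt{1-p}}\le\frac{d_H^3+d_Hs_H}{2p\sqrt{1-p}} .
\]
So the series for $\nu$ can be differentiated term by term, and $\nu'$ is continuous and non-negative on $(0,1)$. By \eqref{eq:scheffe}, $\nu_n'\to\nu'$ uniformly on compact subsets of $(0,1)$. The mean value theorem and \eqref{eq:window} give a point $p_n^*\to\pi$ such that
\[
\lambda n^{-1/3}=\big(\pi_n(\lambda)-\pi_n(0)\big)\big(\nu_n(p_n^*)+p_n^*\nu_n'(p_n^*)\big).
\]
The last factor tends to $1/\pi+\pi\nu'(\pi)=1/(\pi c^*)$. Since $\pi_n(0)\to\pi$, the theorem follows.
\end{proof}

\section{Conclusion}
Once the underlying configuration model has a scaling limit in the sense of Condition~\ref{cond:CM}, the largest component of the HCM has order $s_{\max}+m_n\E[D_nS_n]/\E[D_n]$, and Theorem~\ref{thm:general} describes all limits on this scale. In both universality classes of the critical CM, the two conditions in \eqref{eq:crit} decide whether the communities change the limit by more than a constant.

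Our percolation results assume a finite third moment. In case (H) the bound in Lemma~\ref{lem:deriv} need not be summable, and we do not know whether the communities can then change the order of the width of the critical window. We have also not studied distances within components, which depend on the shapes of the communities as well as on their sizes.

\end{document}
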